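# Nonparametric Models of Multidimensional Matching: Identification from a Single Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a single matching market with transferable utility identifies complementarities in production without a functional form. Workers and jobs each have $d\ge2$ attributes. The technology may be any finite composition of sums, products and unknown smooth functions of fewer than $d$ variables, and the form of the composition need not be known. For generic distributions of attributes, the matching alone determines the complementarities near the observed matches up to scale, and wages determine the scale. Analytic technologies are identified globally. The bound is sharp: once functions of $d$ variables are allowed, identification fails in every market. It also fails in the quadratic-Gaussian benchmark. We extend the result to mismeasured attributes and to unobserved attributes correlated with observed ones, and we give estimators that converge at polynomial rates.

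## 1. Introduction

Who works in which job depends on how skills and job requirements combine in production. Applied work reverses this logic and infers the technology from the matches. The difficulty is that a frictionless market displays few of the possible matches. With $d$ attributes on each side, the pairs that form fill a $d$-dimensional surface in a space of dimension $2d$, and complementarities describe what happens off that surface. When $d=1$, every strictly supermodular technology produces the same assignment (Becker, 1973).

Empirical multidimensional models fill the gap with a bilinear surplus. Bojilov and Galichon (2016) and Lindenlaub (2017) combine it with normally distributed attributes. Kim and Lee (2024) remove normality and identify the technology from matches and wages. They retain bilinearity, partly for its identifying power. This leaves open whether the estimated complementarities come from the data or from the functional form. The question matters because skills have no natural units, and a surplus that is bilinear on one scale is not bilinear on another.

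In this paper we determine how much structure is needed. Call a function a superposition of order $k$ if it is built in finitely many steps from sums, products and arbitrary smooth functions of at most $k$ variables. Order one already contains nested CES technologies, smooth neural networks, and bilinear technologies in unknown transformations of the attributes.

Our main result is that, in a generic market, the matching alone identifies the complementarities near the observed matches, up to a locally constant scale, among all superpositions of order $d-1$. At order $d$, identification fails in every market, even if wages and profits are observed. The genericity condition concerns only the two densities, so the same markets work for all technologies at once. The Gaussian benchmark is among the exceptions.

We also take up two problems raised by Kim and Lee: errors in measured skills, and unobserved heterogeneity. Finally, we show that once the form of the composition is fixed, finitely many derivatives suffice, identification holds on an open and dense set of markets, and estimation is possible at a polynomial rate.

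The argument rests on a count. A superposition of order $d-1$ has $O(m^{d-1})$ free Taylor coefficients up to degree $m$, while the wage function of a generic market has of the order of $m^d$. If two different technologies explained the same matching, the wage function would satisfy a differential equation that removes this excess.

Section 2 presents the model, and Section 3 establishes identification. Section 4 treats mismeasured and unobserved attributes. Section 5 gives the estimators and their rates. Section 6 concludes. Proofs are in the appendix.

### 1.1 Related literature

Choo and Siow (2006), Dupuy and Galichon (2014) and Galichon and Salanié (2022) recover an unrestricted systematic surplus from one market. They do so by adding taste shocks with a known distribution, which spread the matches over all pairs of types. Fox (2010) uses variation across markets. Chiappori, McCann and Pass (2020) study identification mainly when one side is scalar. We use one market with a deterministic assignment, as in Lindenlaub (2017) and Kim and Lee (2024). The identification theorem of Kim and Lee needs neither smoothness nor genericity, so it is not a special case of ours.

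The closest result is due to Peyré, Poon and Tron (2026). They show that one optimal transport map identifies a *bilinear* surplus up to scale when the Hessians of the potential span the symmetric matrices. They also show that this condition holds after a small perturbation and that elliptical models are degenerate. The linear algebra in our Lemma 3 is a pointwise version of their spanning argument. Known results for nonparametric costs use many pairs of marginals or the optimal values (González-Sanz, Groppe and Munk, 2024; Zhai and Zhang, 2025).

The view that the linear-quadratic-normal model is exceptional, and that generic nonlinearity identifies a single market, comes from Ekeland, Heckman and Nesheim (2004), who study additive hedonic models with a scalar attribute. Chernozhukov, Galichon, Henry and Pass (2021) allow several attributes, but take as known the distribution of unobserved tastes and the way tastes enter utility.

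Counting the coefficients of superpositions goes back to Hilbert's thirteenth problem and to Ostrowski (1920); see Vitushkin (2004). The recursion in Lemma 1 adapts an argument of Hurwitz (1889) to several variables. The two-form in the proof of Theorem 2 is that of Kim and McCann (2010). Those counting arguments show that some functions are not superpositions. We use the count to show that a superposition is determined, on an open set, by its behavior along a generic equilibrium.

## 2. Multidimensional matching with a nonparametric surplus

Let $d\ge2$, and let $\mathcal X,\mathcal Y\subset\mathbb R^d$ be bounded, connected and open. Worker $x$ and job $y$ produce $s(x,y)$. Write $z=(x,y)$, and let $S=(\partial^2s/\partial x_i\partial y_j)_{ij}$ be the matrix of complementarities. Smooth means $C^\infty$, and a prime denotes transposition.

**Assumption 1.** (i) Workers and jobs have densities $p\propto e^f$ on $\mathcal X$ and $q\propto e^g$ on $\mathcal Y$, with $f,g\in C^\infty(\mathbb R^d)$. (ii) The function $s$ is smooth near $\overline{\mathcal X}\times\overline{\mathcal Y}$. On that set $S$ is invertible, and the maps $y\mapsto\nabla_xs(x,y)$ and $x\mapsto\nabla_ys(x,y)$ are injective.

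The equilibrium assignment is the unique map $T$ that carries $p$ to $q$ and maximizes total output (Villani, 2008, Chapter 10). Under Assumption 1 there are open sets $\mathcal X_0\subset\mathcal X$ and $\mathcal Y_0\subset\mathcal Y$ of full measure such that $T:\mathcal X_0\to\mathcal Y_0$ is a smooth diffeomorphism (De Philippis and Figalli, 2015, Theorem 1.3). We call the points of
$$\Gamma=\{(x,T(x)):x\in\mathcal X_0\}$$
*matches*.

By Kantorovich duality there are wages $w$ and profits $v$ with $w(x)+v(y)\ge s(x,y)$ everywhere and equality on $\Gamma$. On $\mathcal X_0$, the wage is an upper envelope of uniformly locally Lipschitz functions. Its gradient therefore exists almost everywhere and equals the smooth function $\nabla_xs(x,T(x))$. Hence $w$ is smooth on $\mathcal X_0$, and there
$$\nabla w=\nabla_xs(x,T),\qquad H:=S(x,T)\,DT=D^2w-D^2_{xx}s(x,T).\tag{2.1}$$
The matrix $H$ is symmetric. It is positive semidefinite because $w-s(\cdot,T(x))$ is minimized at $x$, and it is invertible. Market clearing gives
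$$p=q(T)\,|\det DT|.\tag{2.2}$$

A smooth technology $\tilde s$ *rationalizes the matching* if there are payoffs $\tilde w,\tilde v$ with $\tilde w(x)+\tilde v(y)\ge\tilde s(x,y)$ everywhere and equality on $\Gamma$. It *also rationalizes the wages* if one can take $\tilde w=w$. We do not require $\tilde s$ to satisfy Assumption 1. The argument for (2.1) shows that $\nabla\tilde w=\nabla_x\tilde s(x,T)$ and that $\tilde S(x,T)DT$ is symmetric and positive semidefinite.

**Definition 1.** A function is a *superposition of order $k$* if it is the last entry of a finite list that begins with the coordinates, and in which every later entry is one of the following:

- the sum or product of two earlier entries;
- $F(u)$, where $u$ consists of at most $k$ earlier entries and $F$ is smooth on an open set containing the values of $u$.

We write $\mathcal S_k$ for this class. The *architecture* of a superposition is its list with the functions $F$ left unspecified.

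There is no bound on the length of the list. The class $\mathcal S_k$ is closed under sums, products and partial derivatives. It contains the *interaction model* $s=\sum_{|I|\le k}F_I(z_I)$, where $I$ ranges over sets of coordinates of $z$. Smoothness matters: by the Kolmogorov–Arnold theorem, every continuous function on a cube is a superposition of continuous functions of one variable and addition.

We next say what a generic market is. Let $J_mf(x)$ list the partial derivatives of $f$ at $x$ of orders $1,\dots,m$. There are $\ell_m=\binom{m+d}{d}-1$ of them. Let $\kappa_m(x,y)$ be the transcendence degree of the field $\mathbb Q(J_mf(x),J_mg(y))$ over $\mathbb Q(J_mf(x))$. It counts the derivatives of the job density that are not algebraically tied to one another or to those of the worker density. Call a job $y$ *generic* if, for every $x\in\mathcal X$, the sequence $\kappa_m(x,y)$ is not $O(m^{d-1})$.

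**Assumption 2.** Generic jobs are dense in $\mathcal Y$.

**Proposition 1.** *Fix any $f$. Assumption 2 holds in each of the following cases.*

1. *For all $g$ in a residual subset of $C^\infty(\mathbb R^d)$.*
2. *With probability one when $g=g_0+\epsilon\sum_\gamma\zeta_\gamma y^\gamma/\gamma!$. Here $g_0$ is any smooth function, $\epsilon>0$, and the $\zeta_\gamma$, indexed by multi-indices, are independent and uniform on $[-1,1]$.*
3. *When $f\in\mathcal S_{d-1}$, as for a truncated normal mixture, and $g$ satisfies no nontrivial polynomial differential equation on any open set.*

Part 2 shows that genericity does not rely on roughness: the densities can be analytic.

## 3. Econometric model and identification

As in Kim and Lee (2024), the data are i.i.d. draws from
$$y_i=T(x_i)+\varepsilon_{yi},\qquad w_i=w(x_i)+\varepsilon_{wi},\qquad \mathbb E[\varepsilon_{yi}\mid x_i]=0,\quad\mathbb E[\varepsilon_{wi}\mid x_i]=0.\tag{3.1}$$
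Wages may be unavailable. The data determine $p$, $T$ and $q$, and also $w$ when wages are recorded. The matching is unchanged if $s$ is replaced by $\lambda s+a(x)+b(y)$ with $\lambda>0$. Our main theorem says that, near the matches, there is no other ambiguity.

**Theorem 1.** *Let Assumptions 1 and 2 hold with $s\in\mathcal S_{d-1}$. Let $\tilde s\in\mathcal S_{d-1}$, with any architecture, rationalize the matching.*

1. *There are an open set $O\subset\mathcal X\times\mathcal Y$ containing a dense subset of $\Gamma$, and a locally constant $\lambda\ge0$, such that*
$$\tilde S=\lambda S\quad\text{on }O.$$
*For each connected component of $\Gamma$ there is one constant $\lambda$ such that $\tilde S-\lambda S$ and all its derivatives vanish at every match in that component.*
2. *If $\tilde s$ also rationalizes the wages, then $\nabla_x\tilde s=\nabla_xs$ on such a set $O$, and all derivatives of $\nabla_x(\tilde s-s)$ vanish on $\Gamma$.*
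3. *If $s$ and $\tilde s$ are real analytic, then $\tilde s=\lambda s+a(x)+b(y)$ on all of $\mathcal X\times\mathcal Y$, for a single constant $\lambda\ge0$. If $\tilde s$ also rationalizes the wages, then $\tilde s=s+b(y)$.*

In the analytic case, one cross-section without wages therefore determines the equilibrium assignment for every other pair of densities on $\mathcal X$ and $\mathcal Y$. Without analyticity, no conclusion is possible at a positive distance from $\Gamma$, since one may subtract a product of one-variable bump functions there.

**Remark 1 (units of skill).** Let $d=2$ and
$$s=a_C(x_C)b_C(y_C)+a_M(x_M)b_M(y_M),$$
with four unknown scales for cognitive and manual attributes. The ratio $a_C''/a_C'$, where primes here denote derivatives, equals $\partial_{x_C}\log|S_{CC}|$ and does not depend on $\lambda>0$. The matching thus identifies each scale up to an affine map. Whether attributes should be transformed to normal marginals becomes an empirical question.

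**Remark 2 (a nonparametric affinity matrix).** Let $d\ge3$ and $s=\sum_{i,j}s_{ij}(x_i,y_j)$. Then $S_{ij}$ depends only on $(x_i,y_j)$, so it is identified on the whole support of that pair. Identification is exact with wages. Without wages it holds up to one common factor when $\Gamma$ is connected.

Neither the bound on the order nor genericity can be dropped.

**Proposition 2.** *Let Assumption 1 hold with $s\in\mathcal S_{d-1}$. Whatever the densities, some $\tilde s\in\mathcal S_d$ generates the same matching, wages and profits as $s$, while $\tilde S$ is not proportional to $S$ at any point of a nonempty open subset of $\Gamma$. If the components of $T$ belong to $\mathcal S_{d-1}$ on some open set, then $\tilde s$ can be chosen in $\mathcal S_{d-1}$.*

The second case covers any affine assignment. In the quadratic-Gaussian model, $s=x'Ay+x'b$ and $T(x)=Jx$ for a matrix $J$. Subtracting $\epsilon|y-Jx|^2$ from $s$ changes no observable, but turns the complementarities into $A+2\epsilon J'$. In that model, $A$ is identified only because the functional form excludes such terms.

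## 4. Mismeasured and unobserved attributes

Theorem 1 does not need wages, so it applies whenever the distribution of matched pairs can be recovered. The following corollary combines it with the deconvolution theorem of Gassiat, Le Corff and Lehéricy (2022).

**Corollary 1.** *Suppose that only $x+\varepsilon_x$ and $y+\varepsilon_y$ are observed. Let $(x,y)$, $\varepsilon_x$ and $\varepsilon_y$ be mutually independent, and let the errors have mean zero and otherwise arbitrary unknown distributions. Among markets satisfying Assumption 1, the data determine the distribution of $(x,y)$. Hence the conclusions of Theorem 1 that do not involve wages continue to hold under its hypotheses.*

No instrument or repeated measurement is needed, and the errors in a worker's different skills may be dependent.

Now suppose that some attributes are not measured at all. Write $x=(x^o,x^u)$ and $y=(y^o,y^u)$, with $d_o$ observed and $r$ unobserved coordinates on each side, so that $d=d_o+r$. Let $\mathcal X$ and $\mathcal Y$ each be the product of an observed and an unobserved factor, and let
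$$s(x,y)=\Phi(x^o,y^o)+\Psi(x^u,y^u).\tag{4.1}$$
This is a market with omitted tasks. The function $\Psi$ is restricted only by Assumption 1. Unobserved attributes may be correlated with observed ones, and their distribution is unknown.

**Theorem 2.** *Let Assumptions 1 and 2 hold for (4.1), with $\Phi\in\mathcal S_{d-1}$ and $1\le r\le d_o-2$. Consider a second market of the form (4.1), with the same observed factors and $\tilde r$ unobserved attributes. Suppose that it satisfies Assumption 1, has $\tilde\Phi\in\mathcal S_{d-1}$, and generates the same distribution of $(x^o,y^o)$. Then $\tilde r\ge r$. If $\tilde r=r$, then*
$$D^2_{x^oy^o}\tilde\Phi=\lambda\,D^2_{x^oy^o}\Phi,$$
*with $\lambda>0$ locally constant, on an open set containing a dense subset of the support of $(x^o,y^o)$.*

Thus $r$ is identified as the smallest number of latent attributes compatible with the data, and the observed complementarities are identified with it.

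## 5. Sieve-based estimation and asymptotic theory

Assumption 2 involves derivatives of all orders because Theorem 1 covers all architectures at once. For a fixed architecture, a condition of finite order is enough.

We return to (3.1), assume bounded conditional error variances, and fix a worker $x_0\in\mathcal X_0$. Let $\theta$ collect the coordinates of the match $(x_0,T(x_0))$ and the Taylor coefficients of each function $F$ in the architecture, taken at the relevant point. Running the architecture on formal power series gives a series $s_\theta$ in coordinates centered at the match. Each coefficient of $s_\theta$ is a polynomial over $\mathbb Q$ in finitely many entries of $\theta$.

Let $\theta_0$ be the true value, and let $\Theta\ni\theta_0$ be a product of compact intervals. The target is $t(\theta)=\partial^\alpha s_\theta(0)$, where $\alpha$ involves both $x$ and $y$.

The residual $\rho_m(\theta)$ is defined as follows, in centered coordinates.

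- With wages, it lists the coefficients of degree at most $m$ of $\nabla_xs_\theta(x,T)-\nabla w$.
- Without wages, it lists those of $H_\theta-H_\theta'$, where $H_\theta=S_\theta(x,T)DT$, together with $\operatorname{tr}H_\theta(0)-1$. In this case the true technology is normalized by $\operatorname{tr}H(x_0)=1$.

In both cases $\rho_m(\theta_0)=0$. To estimate $t(\theta_0)$, fit local polynomials of degree $\sigma-1$ to $T$ and $w$ at $x_0$, with bandwidth $n^{-1/(2\sigma+d)}$ and an integer $\sigma>m+1$. Insert the fitted derivatives into $\rho_m$, and let $\hat\theta$ minimize the norm of the result over $\Theta$. This is a finite-dimensional least squares problem.

**Theorem 3.** *Fix an architecture of order $d-1$ and a multi-index $\alpha$ as above. There are integers $m,N\ge1$ and a set $\mathcal G$ of pairs $(f,g)$ with the following properties.*

1. *$\mathcal G$ is open for uniform convergence of derivatives up to order $m$ on $\overline{\mathcal X}$ and $\overline{\mathcal Y}$. For every $(f,g)$, it contains $(f+f_1,g+g_1)$ for almost every pair of polynomials $f_1,g_1$ of degree at most $m$.*
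2. *Let Assumption 1 hold with $(f,g)\in\mathcal G$, and let $s$ have the given architecture. For every $x_0\in\mathcal X_0$ there is a constant $C$ such that*
$$|t(\theta)-t(\theta_0)|^N\le C\,|\rho_m(\theta)|\qquad\text{for all }\theta\in\Theta.\tag{5.1}$$
3. *Under the same conditions,*
$$t(\hat\theta)-t(\theta_0)=O_p\!\left(n^{-\frac{\sigma-m-1}{N(2\sigma+d)}}\right).$$

*In the interaction model of order $d-1$, one can take $N=1$.*

Assumption 2 is not used. In particular, the theorem covers almost every pair of exponential-polynomial densities of degree $m$. In the interaction model, taking $\sigma$ large gives the rate $n^{-1/2+\epsilon}$ for any $\epsilon>0$.

## 6. Conclusion

With several attributes, the shape of the matching carries enough information to replace the bilinear specification. What identification requires is that the technology be assembled from functions with fewer arguments than a worker has attributes. Outside special markets, of which the Gaussian benchmark is one, this restriction is sufficient, and the bound on the number of arguments cannot be raised.

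The results have limits. Without wages or analyticity, we do not show that the scale is the same on different components of $\Gamma$. The proof of Theorem 3 does not compute $m$ or $N$. We obtain neither optimal rates nor a limiting distribution, and an estimator based on high derivatives may need large samples. Theorem 2 excludes interactions between observed and unobserved attributes. Search frictions and unmatched agents remain outside the model.

## Appendix A. Technical proofs

### A.1 Formal power series

Call a formal power series over $\mathbb C$, in any number of variables, *tame* if its coefficients of degree at most $m$ generate a field of transcendence degree $O(m^{d-1})$ over $\mathbb Q$. A vector or matrix is tame if its entries are.

Every series in at most $d-1$ variables is tame. Tameness is preserved by sums, products, derivatives, reciprocals of units, composition, and the solution of implicit equations with invertible Jacobian. Indeed, in each case the output coefficients of degree at most $m$ are rational functions over $\mathbb Q$ of the input coefficients of degree at most $m+1$. Consequently, the Taylor series of an element of $\mathcal S_{d-1}$ at any point is tame. So is the series $s_\theta$ of Section 5, for every complex $\theta$.

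A *formal market* consists of a tame series $s(x,y)$ with $S(0)$ invertible, and a vector of series $T(x)$ with $T(0)=0$, such that $H=S(x,T)DT$ is symmetric. The Jacobian of $\nabla_xs(x,T)$ is then symmetric, so (2.1) holds for some series $w$.

**Lemma 1.** *Let $(s,T)$ be a formal market in which $T$ is not tame. Let $\Pi(x,y,\mathsf H)$ be a polynomial in the entries $\mathsf H_{ij}$, $i\le j$, of a symmetric matrix, whose coefficients are tame series in $(x,y)$. If $\Pi(x,T(x),H(x))=0$, then $\Pi=0$.*

*Proof.* Suppose that $\Pi\ne0$. We show that $T$ is tame.

*Step 1: a nondegenerate equation for $w$.* If every derivative of $\Pi$ with respect to $(y,\mathsf H)$ vanished along $(x,T,H)$, Taylor's formula would give $\Pi(x,T+u,H+\mathsf K)=0$ identically in $(x,u,\mathsf K)$, and so $\Pi=0$. Replacing $\Pi$ by one of its derivatives, we may therefore assume that $\Pi$ vanishes along $(x,T,H)$ while some first derivative in $(y,\mathsf H)$ does not.

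Let $Y(x,\eta)$ be the tame solution of $\nabla_xs(x,Y)=\nabla w(0)+\eta$ with $Y(0,0)=0$. Then $T=Y(x,\nabla w-\nabla w(0))$. Put
$$E(x,\eta,\mathsf M)=\Pi\big(x,Y,\mathsf M-D^2_{xx}s(x,Y)\big),\qquad E[u]=E\big(x,\nabla u-\nabla w(0),D^2u\big),$$
for series $u$ with the same linear part as $w$. The polynomial $E$ has tame coefficients, and $E[w]=0$.

The substitution $(\eta,\mathsf M)\mapsto(y,\mathsf H)$ has an invertible Jacobian. Hence the linearization of $E$ at $w$ is a nonzero operator
$$L=\sum_{\mu\in\mathbb N^d}\ \sum_{1\le|\beta|\le2}c_{\mu\beta}\,x^\mu\partial^\beta .$$

*Step 2: the leading part of $L$.* Order $\mathbb Z^d$ first by the sum of the entries and then lexicographically. This order $\prec$ is invariant under translation. The differences $\mu-\beta$ with $c_{\mu\beta}\ne0$ are bounded below in each coordinate, so they have a least element $\nu$. Let $\bar\nu\ge-2$ be the sum of its entries. Then
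$$Lx^\gamma=P(\gamma)\,x^{\gamma+\nu}+\text{later monomials},\qquad P(\gamma)=\sum_{\mu-\beta=\nu}c_{\mu\beta}\prod_{i=1}^d\gamma_i(\gamma_i-1)\cdots(\gamma_i-\beta_i+1).$$
The products belonging to different $\beta$ are linearly independent, so $P$ is a nonzero polynomial of degree at most two. It therefore has at most $2(m+1)^{d-1}$ zeros in $\{0,\dots,m\}^d$.

*Step 3: recursion.* Write $w=\sum_\gamma w_\gamma x^\gamma$. Fix $\gamma$ with $P(\gamma)\ne0$ and $|\gamma|>\bar\nu+4$, and let $w_{\prec}$ be the sum of the terms that precede $\gamma$. Expanding $E$ around $w$ gives
$$E[w_\prec]=-L(w-w_\prec)+\text{terms of degree at least }2(|\gamma|-2).$$
Since $2(|\gamma|-2)>|\gamma|+\bar\nu$, the coefficient of $x^{\gamma+\nu}$ in $E[w_\prec]$ equals $-P(\gamma)w_\gamma$. That coefficient is also a polynomial over $\mathbb Q$ in the earlier coefficients of $w$ and the coefficients of $E$ of degree at most $|\gamma|+\bar\nu$.

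By induction, the coefficients of $w$ of degree at most $m$ lie in the field generated by:

- the coefficients of $E$ of degree at most $m+\bar\nu$;
- the finitely many coefficients of $P$, and the $w_\gamma$ with $|\gamma|\le\bar\nu+4$;
- the $w_\gamma$ with $|\gamma|\le m$ and $P(\gamma)=0$.

This field has transcendence degree $O(m^{d-1})$. So $w$ is tame, and therefore $T=Y(x,\nabla w-\nabla w(0))$ is tame. ∎

Taking logarithmic derivatives in (2.2) gives
$$\det DT\;\nabla(f-g\circ T)=\nabla\det DT.\tag{A.1}$$

**Lemma 2.** *Let series $f,g,T$ satisfy (A.1), with $T(0)=0$ and $DT(0)$ invertible. If $T$ is tame, then $J_mg(0)$ has transcendence degree $O(m^{d-1})$ over $\mathbb Q(J_mf(0))$.*

*Proof.* Up to an additive constant,
$$g=\big(f-\log(\det DT/\det DT(0))\big)\circ T^{-1}.$$
Thus $J_mg(0)$ lies in the field generated by $J_mf(0)$ and the coefficients of $T$ of degree at most $m+1$. ∎

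**Lemma 3.** *Let $(s,T)$ be a formal market in which $T$ is not tame, and let $\tilde s$ be tame.*

*(a) If $\tilde S(x,T)DT$ is symmetric, then $\tilde S=\lambda S$ for a constant $\lambda$.*

*(b) If $\nabla_x\tilde s(x,T)=\nabla_xs(x,T)$, then $\nabla_x\tilde s=\nabla_xs$.*

*Proof.* (a) The matrix $B=\tilde SS^{-1}$ is tame, and the hypothesis says that $BH=HB'$ along $y=T(x)$. By Lemma 1, $B\mathsf H=\mathsf HB'$ for every symmetric $\mathsf H$. Taking $\mathsf H=I$ shows that $B$ is symmetric. It then commutes with all symmetric matrices, so $B=\lambda(x,y)I$.

Equality of the third derivatives of $\tilde s$ and of $s$ gives
$$(\partial_{x_k}\lambda)\,S_{ij}=(\partial_{x_i}\lambda)\,S_{kj}\qquad\text{for all }i,j,k.\tag{A.2}$$
Since $d\ge2$ and the rows of $S$ are linearly independent, $\nabla_x\lambda=0$. The same argument with columns gives $\nabla_y\lambda=0$.

(b) Apply Lemma 1 to each component of $\nabla_x(\tilde s-s)$. ∎

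### A.2 From Taylor series to open sets

In this subsection Assumptions 1 and 2 hold and $s\in\mathcal S_{d-1}$. Call a match *generic* if its job is generic. Generic matches are dense in $\Gamma$. By Lemma 2, the Taylor series of $(s,T)$ at a generic match form a formal market in which $T$ is not tame.

**Lemma 4.** *If $\phi\in\mathcal S_{d-1}$ vanishes on $\Gamma$, then $\phi$ vanishes on an open subset of $\mathcal X\times\mathcal Y$ that contains a dense subset of $\Gamma$.*

*Proof.* Call a nonempty relatively open subset of $\Gamma$ a *patch*. Lemma 1 at the generic matches, together with continuity, gives:

(F) If an element of $\mathcal S_{d-1}$ vanishes on a patch, then so do all its partial derivatives.

Let $F_1(u_1),\dots,F_R(u_R)$ be the steps in the construction of $\phi$ that apply a smooth function, in order. Let $\mathcal A_0$ be the ring of real polynomials in $z$. Let $\mathcal A_j$ be the ring generated by $\mathcal A_{j-1}$ and all the functions $(\partial^\gamma F_j)(u_j)$. The components of $u_j$ lie in $\mathcal A_{j-1}$, and $\phi\in\mathcal A_R$. Each $\mathcal A_j$ is contained in $\mathcal S_{d-1}$ and is closed under differentiation. We prove by induction:

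$(C_j)$ An element of $\mathcal A_j$ that vanishes on a patch vanishes on a neighborhood, in $\mathbb R^{2d}$, of some point of that patch.

The lemma follows by applying $(C_R)$ to every patch. Statement $(C_0)$ follows from (F). Assume $(C_{j-1})$, and fix a patch $U$.

*Step 1: constant rank.* Let $k\le d-1$ be the largest rank of $Du_j$ on $U$. Some minor of order $k$ is nonzero on a smaller patch, and all minors of order $k+1$ vanish there. Apply $(C_{j-1})$ to the sum of their squares. We obtain an open set $O$, with $\emptyset\ne O\cap\Gamma\subset U$, on which $Du_j$ has rank $k$ and the chosen minor is nonzero.

Let $u$ consist of the $k$ components of $u_j$ in that minor. By Cramer's rule, $\ker Du=\ker Du_j$ is spanned on $O$ by finitely many vector fields $\xi$ with coefficients in $\mathcal A_{j-1}$. These fields annihilate every $(\partial^\gamma F_j)(u_j)$.

*Step 2: the level sets of $u$ are transverse to $\Gamma$.* The derivative of $x\mapsto u(x,T(x))$ is $u_x+u_yS^{-1}H$. We claim that, at any point of $O$, the matrix $u_x+u_yS^{-1}\mathsf H$ has rank $k$ for some symmetric $\mathsf H$.

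Row operations bring the rank-$k$ matrix $(u_x,\ u_yS^{-1})$ to the form
$$\begin{pmatrix}A_1&0\\A_2&A_3\end{pmatrix},$$
where $A_3$ has full row rank $k_1$ and $A_1$ has full row rank $k-k_1$. Choose a $k_1$-dimensional subspace $W\subset\mathbb R^d$ that meets $\ker A_3$ and the row space of $A_1$ only at zero. This is possible because both have dimension at most $d-k_1$. Let $P_W$ be the orthogonal projection onto $W$. The rows of $A_3P_W$ span $W$, so together with the rows of $A_1$ they are independent. Thus $\mathsf H=\tau P_W$ proves the claim for large $\tau$.

At a generic match in $O$, some minor of order $k$ of $u_x+u_yS^{-1}\mathsf H$ is therefore a nonzero polynomial in $\mathsf H$ with tame coefficients. By Lemma 1 it does not vanish identically along $O\cap\Gamma$ when $\mathsf H=H$. Shrinking $O$, we may assume that the restriction of $u$ to $O\cap\Gamma$ is a submersion.

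*Step 3: propagation along level sets.* Every element of $\mathcal A_j$ has the form
$$\psi=\sum_{i=1}^{l}c_ih_i,$$
where $c_i\in\mathcal A_{j-1}$, and $h_i\in\mathcal A_j$ is annihilated by all the fields $\xi$. We show by induction on $l$ that such a sum, if it vanishes on a patch $V\subset O\cap\Gamma$, vanishes near some point of $V$. The case $l=0$ is trivial.

If $c_l$ vanishes on $V$, then by $(C_{j-1})$ it vanishes near some point of $V$. There $\psi$ has $l-1$ terms, and the induction hypothesis applies on a smaller patch.

Otherwise, shrink $V$ so that $c_l\ne0$ on it. For each field $\xi$, the function
$$c_l\,\xi\psi-\psi\,\xi c_l=\sum_{i<l}(c_l\,\xi c_i-c_i\,\xi c_l)\,h_i$$
has $l-1$ terms of the required form, and it vanishes on $V$ by (F). Apply the induction hypothesis to these finitely many functions in turn, shrinking the patch each time. We find a point $z_0\in V$ near which $c_l\ne0$ and $\xi(\psi/c_l)=0$ for all $\xi$.

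Near $z_0$, the ratio $\psi/c_l$ is therefore a function of $u$ alone. It vanishes on $\Gamma$, and by Step 2 the map $u$ sends each neighborhood of $z_0$ in $\Gamma$ onto a neighborhood of $u(z_0)$. Hence $\psi=0$ near $z_0$. This proves $(C_j)$. ∎

### A.3 Proofs of the results in the text

**Proof of Proposition 1.** Let $\mathcal N_m$ be the set of $J\in\mathbb R^{\ell_m}$ whose transcendence degree $k$ over $\mathbb Q(J_mf(x))$ is less than $\ell_m-d$ for some $x\in\mathcal X$. Take such a $J$ and $x$. After reordering, $J_1,\dots,J_k$ is a transcendence basis. For each $i>k$, the minimal polynomial of $J_i$ yields an integer polynomial $P_i$ with
$$P_i(J_mf(x),J_1,\dots,J_k,J_i)=0,\qquad\partial P_i/\partial J_i\ne0 .$$
For a given ordering and given polynomials, these conditions define a submanifold of $\mathcal X\times\mathbb R^{\ell_m}$ of dimension $d+k<\ell_m$. Its projection to $\mathbb R^{\ell_m}$ is a countable union of compact null sets. There are countably many choices, so $\mathcal N_m$ is contained in such a union. If $J_mg(y)\notin\mathcal N_m$ for all $m$, then $\kappa_m(x,y)\ge\ell_m-d$ for all $x$ and $m$, and $y$ is generic.

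For part 1, the map $g\mapsto J_mg(y)$ is continuous and open, so the preimage of $\mathcal N_m$ is meager. Take the union over $m$ and rational $y\in\mathcal Y$.

For part 2, condition on the $\zeta_\gamma$ with $|\gamma|>m$. Then $J_mg(y)$ is an invertible affine function of $(\zeta_\gamma)_{1\le|\gamma|\le m}$, so it avoids $\mathcal N_m$ almost surely. Take the same countable union.

For part 3, each nonzero integer polynomial in the derivatives of $g$ has a closed and nowhere dense zero set. By Baire's theorem, the derivatives of $g$ are algebraically independent at a dense set of points $y$. At these points $\kappa_m(x,y)\ge\ell_m-O(m^{d-1})$, because the Taylor series of $f$ at $x$ is tame. ∎

**Proof of Theorem 1.** The entries of $B=\tilde SS^{-1}$ belong to $\mathcal S_{d-1}$. By Lemma 3(a), the Taylor series of $B$ at each generic match is a constant multiple of the identity. By continuity,
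$$\phi=|B-B_{11}I|^2+|\nabla B_{11}|^2$$
vanishes on $\Gamma$. Lemma 4 gives an open set $O$, containing a dense subset of $\Gamma$, on which $\phi=0$. Discard the components of $O$ that miss $\Gamma$.

On $O$ we have $\tilde S=\lambda S$ with $\lambda=B_{11}$ locally constant. On $\Gamma$, the matrix $\lambda H=\tilde S\,DT$ is positive semidefinite and $H$ is positive definite, so $\lambda\ge0$. Since $\nabla B_{11}=0$ on $\Gamma$, the function $B_{11}$ is constant on each component of $\Gamma$. The statement about derivatives now follows by continuity. This proves part 1.

For part 2, the function $|\nabla_x(\tilde s-s)|^2$ vanishes on $\Gamma$ by (2.1), and Lemma 4 applies to it.

For part 3, an identity between analytic functions that holds on an open set holds on the connected set $\mathcal X\times\mathcal Y$. Integrating $D^2_{xy}(\tilde s-\lambda s)=0$, or $\nabla_x(\tilde s-s)=0$, gives the result. ∎

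**Proof of Proposition 2.** Take an open box in $\mathcal X_0$. In the second case, take it inside the given open set. Let $\chi\ge0$ be a nonzero product of one-variable bump functions with compact support in the box. Let $\psi(x)=(\psi_1(x_1),\dots,\psi_d(x_d))$ be a smooth map of $\mathbb R^d$ into the box that equals the identity near the support of $\chi$. For $\epsilon>0$, put
$$\tilde s(x,y)=s(x,y)-\epsilon\,\chi(x)\big(y_1-T_1(\psi(x))\big)^2 .$$
This function belongs to $\mathcal S_d$, and to $\mathcal S_{d-1}$ in the second case. Since $\tilde s\le s$ with equality on $\Gamma$, the original $w$ and $v$ support the same matching under $\tilde s$.

At matches with $\chi>0$, the difference $\tilde S-S$ has first column $2\epsilon\chi\nabla T_1\ne0$ and all other columns zero. It has rank one, so it is not a multiple of the invertible matrix $S$. ∎

**Proof of Corollary 1.** We use the following case of the identification theorem of Gassiat, Le Corff and Lehéricy (2022; Theorem 1 in arXiv:2006.14226). Consider compactly supported laws of $(x,y)$ such that the entire function $\Lambda(a,b)=\mathbb E\,e^{a'x+b'y}$ does not vanish identically in $b$ for any complex $a$, nor identically in $a$ for any complex $b$. If independent errors are added to the two blocks, independently of $(x,y)$, then the law of the sum determines the law of $(x,y)$ within this class, up to translation.

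In our model, $\Lambda(a,\cdot)$ is the Laplace transform of the nonzero, compactly supported measure $e^{a'T^{-1}(y)}q(y)\,dy$, so it is not identically zero. The same holds for $\Lambda(\cdot,b)$. The zero means of the errors fix the translation. ∎

**Proof of Theorem 2.** The function $\Psi$ has $2r\le d-2$ arguments, so $s\in\mathcal S_{d-1}$. Write $S_\Phi$ and $\tilde S_\Phi$ for the observed complementarities in the two markets, and put $C=\tilde S_\Phi S_\Phi^{-1}$. Let $(H_1,H_2)$ be the first $d_o$ rows of $H$, where $H_1$ is square. The observed part $T^o$ of $T$ satisfies $DT^o=S_\Phi^{-1}(H_1,H_2)$.

*Step 1: the observed surface.* The map $\pi(x)=(x^o,T^o(x))$ is an immersion wherever $H_2$ has rank $r$. By Lemma 1 applied to a minor of $\mathsf H_2$, this holds on a dense open set. Let $U$ be a nonempty open set on which $\pi$ is an embedding, and let $M=\pi(U)$.

Every subset of $M$ of positive $d$-dimensional volume has positive probability. The second market's distribution is carried by the image of its own smooth map $\tilde\pi$, defined on an open subset of $\mathbb R^{d_o+\tilde r}$. This image covers almost all of $M$, so $\tilde r\ge r$.

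Suppose that $\tilde r=r$. By the area formula, the critical values of $\tilde\pi$ have zero $d$-dimensional volume. Two $d$-dimensional submanifolds have the same tangent space at almost every point of their intersection. Hence almost every point of $M$ lies on an embedded piece of the image of $\tilde\pi$ with the same tangent space.

*Step 2: a rank restriction.* Let $\tilde\omega=\sum_{i,j}(\tilde S_\Phi)_{ij}\,dx_i^o\wedge dy_j^o$. In the second market, the symmetry of (2.1) says that $\tilde\omega$, restricted to the set of matches, is the negative of the corresponding form for $\tilde\Psi$. That form involves only $2r$ variables. So $\tilde\omega$ has rank at most $2r$ on the tangent spaces of $M$, almost everywhere and hence everywhere.

The pullback of $\tilde\omega$ by $\pi$ has matrix $K(H)$, where
$$K(\mathsf H)=\begin{pmatrix}C\mathsf H_1-\mathsf H_1C'&C\mathsf H_2\\-\mathsf H_2'C'&0\end{pmatrix}.$$
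Apply Lemma 1 to the minors of order $2r+1$. At every generic match with $x\in U$, the matrix $K(\mathsf H)$ has rank at most $2r$ for *all* symmetric $\mathsf H$.

*Step 3: $C$ is scalar.* Suppose that $C$ is not scalar at such a match. As in Lemma 3, there is a symmetric $\mathsf H_1$ with $K_1=C\mathsf H_1-\mathsf H_1C'\ne0$. Since $d_o-r\ge2$, there is a subspace $V\subset\mathbb R^{d_o}$ of dimension $d_o-r$ on which the skew form $K_1$ is nonzero. Since $C$ is invertible, we can choose $\mathsf H_2$ so that the columns of $C\mathsf H_2$ span $V^\perp$.

The kernel of $K(\mathsf H)$ is then isomorphic to the kernel of the form $K_1$ restricted to $V$. Thus
$$\operatorname{rank}K(\mathsf H)=2r+\operatorname{rank}(K_1|_V)\ge2r+2,$$
a contradiction. By density, $C$ is scalar on all of $\Gamma$.

Lemma 4, applied to $|C-C_{11}I|^2$, shows that $C=\lambda I$ on an open set containing a dense subset of $\Gamma$. Discard its components that miss $\Gamma$, and project it to the observed coordinates. Equation (A.2), for $\Phi$ and $\tilde\Phi$, shows that $\lambda$ is locally constant there.

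*Step 4: the sign.* Take a point of $M$ as at the end of Step 1. Consider the tangent vectors $(\dot x^o,\dot y^o)$ along which the first market's $x^u$ is constant. They form a subspace of codimension $r$. On it $(\dot x^o)'S_\Phi\dot y^o$ is positive definite, because $H$ is. The second market gives a similar subspace for $\tilde S_\Phi=\lambda S_\Phi$. The two subspaces share a nonzero vector because $d>2r$, so $\lambda>0$ at this point. Such points are dense, and $\lambda$ is continuous and nonzero, which completes the proof. ∎

**Proof of Theorem 3.**

*Step 1: a polynomial identity.* Consider the polynomial ring over $\mathbb Q$ whose variables are two parameter vectors $\theta_0$ and $\theta$, and the nonconstant coefficients of series $T,w,f,g$. Let $\mathfrak a$ be the ideal generated by all entries of $\rho_m(\theta_0)$ and $\rho_m(\theta)$, for all $m$, and by all coefficients of equation (A.1). Put
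$$\Delta=\det S_{\theta_0}(0)\det DT(0),\qquad e=t(\theta)-t(\theta_0).$$
Let $\mathcal R$ be the quotient by $\mathfrak a$, with $\Delta e$ inverted.

Let $\mathcal I$ be the family of finitely generated ideals, in the coefficients of $f$ and $g$ alone, whose complex zero sets have codimension greater than $2d$. It contains the unit ideal and is closed under products. We claim that some member of $\mathcal I$ maps to zero in $\mathcal R$.

Suppose not. By Zorn's lemma and finite generation, there is an ideal $\mathfrak p\subset\mathcal R$ that is maximal among those containing the image of no member of $\mathcal I$. It is prime. Indeed, if $a,b\notin\mathfrak p$, then $\mathfrak p+(a)$ and $\mathfrak p+(b)$ contain the images of members $I_1$ and $I_2$. If also $ab\in\mathfrak p$, then $\mathfrak p$ would contain the image of $I_1I_2$.

The domain $\mathcal R/\mathfrak p$ is countable and has characteristic zero, so it embeds in $\mathbb C$. This gives a complex solution of all the equations with $\Delta e\ne0$. For each $m$, the polynomial relations satisfied by $(J_mf,J_mg)$ in this solution generate an ideal outside $\mathcal I$. Hence $(J_mf,J_mg)$ has transcendence degree at least $2\ell_m-2d$, and $J_mg$ has transcendence degree at least $\ell_m-2d$ over $\mathbb Q(J_mf)$.

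By Lemma 2, $T$ is not tame. The pair $(s_{\theta_0},T)$ is a formal market, and $s_\theta$ is tame. With wages, Lemma 3(b) gives $e=0$. Without wages, Lemma 3(a) gives $S_\theta=\lambda S_{\theta_0}$, the trace normalization gives $\lambda=1$, and again $e=0$. This contradiction proves the claim.

There are therefore polynomials $Q_1,\dots,Q_l$ in the coefficients of $f$ and $g$, whose common zero set has codimension greater than $2d$, and an integer $N\ge1$, such that
$$Q_i\,(\Delta e)^N\in\mathfrak a\qquad\text{for }i=1,\dots,l.\tag{A.3}$$
Each of these memberships uses finitely many generators. Choose $m$ so large that they involve no residuals beyond $\rho_m$, and that the $Q_i$ depend only on $(J_mf,J_mg)$.

*Step 2: the set $\mathcal G$.* Let $Z\subset\mathbb R^{2\ell_m}$ be the real zero set of the $Q_i$. It is closed, and it is a finite union of submanifolds of codimension greater than $2d$. Let $\mathcal G$ consist of the pairs with
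$$(J_mf(x),J_mg(y))\notin Z\qquad\text{for all }(x,y)\in\overline{\mathcal X}\times\overline{\mathcal Y}.$$
This set is open by compactness.

Fix $(f,g)$. For each $(x,y)$, the map from the nonconstant coefficients of $(f_1,g_1)$ to $(J_m(f+f_1)(x),J_m(g+g_1)(y))$ is an affine bijection that depends smoothly on $(x,y)$. The coefficients for which $(f+f_1,g+g_1)\notin\mathcal G$ thus lie in a smooth image of $Z\times\mathbb R^{2d}$. This image is a null set, which proves part 1.

*Step 3: stability.* In (A.3), substitute the true Taylor coefficients at the match for every variable except $\theta$. All generators vanish except the entries of $\rho_m(\theta)$. Moreover $\Delta\ne0$, and some $Q_i\ne0$. Hence $e^N$ is a linear combination of the entries of $\rho_m(\theta)$, with coefficients that are polynomials in finitely many entries of $\theta$. These are bounded on $\Theta$, which gives (5.1).

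In the interaction model, $e$ and $\rho_m$ are affine in $\theta$. The identity just obtained shows that $e$ vanishes on the nonempty zero set of $\rho_m$. So $e$ is a linear combination of the entries of $\rho_m$ with constant coefficients, and (5.1) holds with $N=1$.

*Step 4: the rate.* Near $x_0$, the regression functions are smooth and the design density is positive and continuous. Local polynomial regression therefore estimates their derivatives of order at most $m+1$ with error $O_p(\delta_n)$, where
$$\delta_n=n^{-(\sigma-m-1)/(2\sigma+d)}$$
(Stone, 1980). The residual is polynomial in these derivatives, so its estimate $\hat\rho_m$ satisfies $\sup_\Theta|\hat\rho_m-\rho_m|=O_p(\delta_n)$. It follows that
$$|\rho_m(\hat\theta)|\le|\hat\rho_m(\hat\theta)|+O_p(\delta_n)\le|\hat\rho_m(\theta_0)|+O_p(\delta_n)=O_p(\delta_n).$$
Inequality (5.1) now gives part 3. ∎
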